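# A short proof of the complete lift theorem for nonholonomic Jacobi fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anahory Simoes, Marrero and Martín de Diego proved that the Jacobi fields of a kinetic nonholonomic system are the trajectories of another regular nonholonomic system, its complete lift. We prove this by multiplying three block matrices and differentiating the Lagrange–d'Alembert equations once. The argument uses no metric, so it applies to every regular nonholonomic system, including those with nonlinear constraints. The nonholonomic Jacobi equation follows in a few lines.

## 1. Introduction

Let $g$ be a Riemannian metric on an $n$-manifold $Q$, let $L_g(v)=\frac12 g(v,v)$, and let $D\subset TQ$ be a distribution. Write $\tau:TQ\to Q$ for the projection and $\kappa$ for the canonical involution of $TTQ$. A superscript $c$ denotes a complete lift. The definitions are recalled below, and everything is smooth.

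**Theorem A** ([1, Theorem 3.12]). *Let $\Gamma$ be the vector field of the nonholonomic system $(L_g,D)$.*

*(i) The system $(L_{g^c},D^c)$ is regular.*

*(ii) Its vector field is $T\kappa\circ\Gamma^c\circ\kappa|_{D^c}$. Moreover, (a) this field projects onto $\Gamma$ under $T\tau$, and (b) its trajectories are exactly the Jacobi fields of $(L_g,D)$.*

### Previous results

The only proof of Theorem A that I know is the one in [1]. Numbering and comparisons refer to the arXiv text; I have not compared the journal version or the first author's thesis.

For (i), that proof relates the symplectic and metric musical isomorphisms and deduces a regularity criterion for pseudo-Riemannian metrics. It then checks the criterion on a lifted orthonormal frame (Lemmas B.3 and 2.4, Theorem 2.5, Proposition 3.14).

For (ii), it determines how $\kappa$ transforms the lifts of the Lagrangian, the Poincaré–Cartan forms, the energy and the bundle of reaction forces (Lemma C.1, Proposition C.2, Lemma 3.15). This uses the calculus of iterated lifts. It then lifts the symplectic equation of motion.

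Without constraints the result is classical. For metrics see Yano and Ishihara [8]. The Lagrangian $\delta L$ used below appears in Casciaro and Francaviglia [3] and in Núñez-Yépez and Salas-Brito [7]. Michor [6] and Bucataru and Dahl [2] describe Jacobi fields through the tangent of the flow. The block form of the lifted Hessian in Step 1 and the flow construction in Step 3 are both found in [2].

### What is new

The contribution is an elementary treatment of the constraints. We keep the Lagrange multipliers and differentiate them along with everything else. The derivative of a reaction force $\lambda A$ has the form $\lambda\,\delta A+\nu A$, and this is exactly the general reaction force of the lifted constraint. Hence Jacobi fields solve the lifted equations, and uniqueness for ordinary differential equations gives the converse.

This removes all seven auxiliary results listed above. The proof uses only calculus, matrix multiplication, and the existence, uniqueness and smoothness of flows.

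It also proves more. In Theorem 1 the Lagrangian need not be mechanical, the constraints need not be linear, and (i) becomes an equivalence. Theorem A and its version with a potential [1, Theorem D.8] are special cases.

## 2. Definitions

**Systems.** Use coordinates $(q,v)$ on $TQ$. The subscripts $q$ and $v$ denote partial derivatives, and gradients and multipliers are row vectors.

A *system* $(L,D)$ consists of a function $L$ on $TQ$ and a submanifold $D\subset TQ$. We require $D$ to be given locally by $m$ equations $\phi(q,v)=0$ such that $A=\phi_v$ has rank $m$. For a distribution, $\phi=A(q)v$. The *trajectories* are the curves in $Q$ that satisfy, for some $\lambda(t)$, the Lagrange–d'Alembert equations

$$
\frac{d}{dt}L_v-L_q=\lambda A,\qquad \phi=0. \tag{1}
$$

For nonlinear $\phi$ this is Chetaev's rule. The system is *regular* if $H=L_{vv}$ is invertible everywhere and $C=AH^{-1}A^{\mathsf T}$ is invertible on $D$.

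For a regular system, the first equation in (1) has the form $\dot v=b_0(q,v)+H^{-1}A^{\mathsf T}\lambda^{\mathsf T}$. Tangency to $D$ then reads $C\lambda^{\mathsf T}=-\phi_qv-Ab_0$. This determines $\lambda$ as a smooth function of $(q,v)\in D$. The velocity curves of the trajectories are therefore the integral curves of a vector field $\Gamma$ on $D$.

These are the standard coordinate forms of the definitions in [1], which follow [5]. The Appendix verifies the equivalence.

We write $\mathrm{Fl}_t$ for the local flow of $\Gamma$. The *complete lift* $\Gamma^c$ is the vector field on $TD$ with flow $T\mathrm{Fl}_t$.

**Jacobi fields.** A *Jacobi field* on an interval $I$ is the variation field $W(t)=\partial_s|_{s=0}\,c_s(t)$ of a smooth family of trajectories $c_s$. The family is defined for $(s,t)$ in a neighbourhood of $\{0\}\times I$ in $\mathbb R\times I$ (see the remark in Section 4).

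**The lifted system.** When $TQ$ is the configuration space, we write $(q,w)$ for positions and $(v,u)$ for velocities. Then

$$
\kappa(q,w;v,u)=(q,v;w,u),\qquad T\tau(q,w;v,u)=(q,v).
$$

For a scalar, vector or matrix function $f(q,v)$, put

$$
\delta f=df\circ\kappa=\frac{\partial f}{\partial q^i}\,w^i+\frac{\partial f}{\partial v^i}\,u^i .
$$

The *lift* of $(L,D)$ is

$$
\tilde L=\delta L,\qquad \tilde D=\kappa(TD).
$$

Locally, $\tilde D$ is the zero set of $\tilde\phi=(\delta\phi,\phi)$. The map $T\tau$ sends $\tilde D$ onto $D$.

## 3. The theorem and its proof

**Theorem 1.** *Let $(L,D)$ be a system.*

*(i) Its lift $(\tilde L,\tilde D)$ is a system, which is regular if and only if $(L,D)$ is regular.*

*(ii) In that case, the vector field of the lift is $\tilde\Gamma=T\kappa\circ\Gamma^c\circ\kappa|_{\tilde D}$. Moreover, (a) $\tilde\Gamma$ projects onto $\Gamma$ under $T\tau$, and (b) the trajectories of the lift are exactly the Jacobi fields of $(L,D)$.*

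**Proof.** We use two consequences of the equality of mixed partial derivatives. First,

$$
\frac{\partial(\delta f)}{\partial(q,w)}=\big(\delta(f_q),\,f_q\big),\qquad
\frac{\partial(\delta f)}{\partial(v,u)}=\big(\delta(f_v),\,f_v\big). \tag{2}
$$

Second, if $W$ is the variation field of any family of curves $c_s$, then

$$
\dot W=\kappa\big(\partial_s|_{s=0}\,\dot c_s\big),\qquad\text{and hence}\qquad
(\delta f)(\dot W)=\partial_s|_{s=0}\,f(\dot c_s). \tag{3}
$$

*Step 1: regularity.* By (2), the velocity Hessian of $\tilde L$ and the velocity Jacobian of $\tilde\phi$ are

$$
\tilde H=\begin{pmatrix}\delta H&H\\ H&0\end{pmatrix},\qquad
\tilde A=\begin{pmatrix}\delta A&A\\ A&0\end{pmatrix}.
$$

So $\tilde A$ has rank $2m$, and $\tilde H$ is invertible exactly when $H$ is. In that case

$$
\tilde A\tilde H^{-1}\tilde A^{\mathsf T}
=\begin{pmatrix}*&A\\ A&0\end{pmatrix}
\begin{pmatrix}0&H^{-1}\\ H^{-1}&*\end{pmatrix}
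\begin{pmatrix}*&A^{\mathsf T}\\ A^{\mathsf T}&0\end{pmatrix}
=\begin{pmatrix}*&C\\ C&0\end{pmatrix},
$$

which is invertible exactly when $C$ is. This proves (i). Assume regularity from now on.

*Step 2: Jacobi fields are trajectories of the lift.* By (2), equations (1) for the lift, with multiplier $(\lambda,\nu)$, are

$$
\begin{aligned}
\frac{d}{dt}\delta(L_v)-\delta(L_q)&=\lambda\,\delta A+\nu A, &\qquad \delta\phi&=0,\\
\frac{d}{dt}L_v-L_q&=\lambda A, &\qquad \phi&=0.
\end{aligned} \tag{4}
$$

Let $c_s$ be a family of trajectories, with multipliers $\lambda_s$ and variation field $W$. Evaluate (4) along $W$, taking

$$
\lambda=\lambda_0,\qquad \nu=\partial_s|_{s=0}\,\lambda_s .
$$

The second line is (1) for $c_0$. By (3), the first line is the derivative at $s=0$ of (1) for $c_s$. So $W$ satisfies (4).

*Step 3: Jacobi fields realise every initial condition.* Given $\xi\in\tilde D$, choose a curve $z(s)$ in $D$ with $z'(0)=\kappa\xi$. Let $W_\xi$ be the variation field of the trajectories $c_s$ given by $\dot c_s(t)=\mathrm{Fl}_t(z(s))$. The domain of a flow is open, so $W_\xi$ is defined wherever $c_0$ is. By (3),

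$$
\dot W_\xi(t)=\kappa\big(T\mathrm{Fl}_t(\kappa\xi)\big),\qquad
T\tau\big(\dot W_\xi(t)\big)=\mathrm{Fl}_t\big(T\tau(\xi)\big). \tag{5}
$$

By Step 2, $\dot W_\xi$ is an integral curve of $\tilde\Gamma$, and it starts at $\xi$. Differentiating the two identities (5) at $t=0$ gives the formula for $\tilde\Gamma$ and statement (a).

Finally, let $W:I\to TQ$ be any trajectory of the lift. Translate time so that $0\in I$, and put $\xi=\dot W(0)$. By (a), $T\tau\circ\dot W$ is an integral curve of $\Gamma$, so $c_0$ and $W_\xi$ are defined on all of $I$. By uniqueness of integral curves, $W=W_\xi$ on $I$. Thus $W$ is a Jacobi field. Together with Step 2, this proves (b). ∎

## 4. Theorem A is a special case

Let $D$ be a distribution and let $L=L_g-V$, with $g$ Riemannian and $V$ a function on $Q$. The matrices $H=g$ and $C=Ag^{-1}A^{\mathsf T}$ are positive definite, so $(L,D)$ is regular. It remains to check that our lift is the one defined in [1].

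*The Lagrangian.* In the coordinates $(q,w)$, the complete lifts of $g$ and $V$ are

$$
g^c=\begin{pmatrix}\delta g&g\\ g&0\end{pmatrix},\qquad V^c=\delta V .
$$

Hence

$$
L_{g^c}-V^c=\tfrac12v^{\mathsf T}(\delta g)v+v^{\mathsf T}gu-\delta V=\delta L .
$$

*The constraint.* The distribution $D^c$ is spanned by the complete lifts $(X,\delta X)$ and the vertical lifts $(0,X)$ of the sections $X$ of $D$. The fibre of $\tilde D$ over $(q,w)$ is

$$
\{(v,u):\ (\delta A)v+Au=0,\ \ Av=0\},
$$

which has dimension $2(n-m)$. It contains both lifts of $X$, because $AX=0$ and therefore $\delta(AX)=0$. The lifts of a local frame of $D$ are $2(n-m)$ independent vectors, so $D^c=\tilde D$.

Theorem 1 now gives Theorem A when $V=0$, and [1, Theorem D.8] in general. ∎

**Remark (domains of variations).** In [1], variations are written on rectangles $(-\varepsilon,\varepsilon)\times I$. Step 3 provides such a rectangle whenever $I$ is compact or $\Gamma$ is complete. In general the definition must be read as in Section 2, since (b) can fail for rectangles.

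For example, take the Euclidean metric on $\{|y|<1\}\subset\mathbb R^3$ with the constraint $\dot z=y\dot x$. Then $\ddot y=0$, so $y$ is constant on every trajectory defined on all of $\mathbb R$. The family $c_s(t)=(0,st,0)$, $|st|<1$, shows that $W(t)=t\,\partial_y$ is a trajectory of the lift on $\mathbb R$. Its $y$-component is not constant, so it comes from no family defined on $(-\varepsilon,\varepsilon)\times\mathbb R$.

## 5. The Jacobi equation

The curvature characterisation of Jacobi fields in [1] also follows, without lifting a connection or computing Christoffel symbols. Its forward direction is the classical computation for a connection with torsion [4, Chapter VIII], [6].

Keep the setting of Section 4. Let $P$ be the orthogonal projection onto $D$ and let $\nabla^g$ be the Levi-Civita connection. The nonholonomic connection is

$$
\nabla_XY=P\nabla^g_XY+\nabla^g_X(Y-PY).
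$$

Write $\mathrm{Tor}$ and $R$ for its torsion and curvature, and put $G=P\operatorname{grad}V$.

**Corollary 2** ([1, Theorems 3.22 and D.9]). *A vector field $W$ along a trajectory $c$ is a Jacobi field if and only if $\dot W(t)\in D^c$ for all $t$ and*

$$
\nabla_t\nabla_tW+\nabla_t\big(\mathrm{Tor}(W,\dot c)\big)+R(W,\dot c)\dot c+\nabla_WG=0. \tag{6}
$$

*It is enough to require $\dot W(t)\in D^c$ at one time.*

**Proof.** Along a curve $c$, the covector $\frac{d}{dt}L_v-L_q$ equals $g(\nabla^g_t\dot c+\operatorname{grad}V,\,\cdot\,)$. On a trajectory it annihilates $D$, by (1). Also $\nabla_t\dot c=P\nabla^g_t\dot c$, since $\dot c\in D$. So every family of trajectories satisfies

$$
\nabla_t\dot c_s+G(c_s)=0 .
$$

Apply $\nabla_s$ at $s=0$ and substitute the curvature and torsion identities

$$
\nabla_s\nabla_t\dot c_s=\nabla_t\nabla_s\dot c_s+R(W,\dot c)\dot c,\qquad
\nabla_s\dot c_s=\nabla_tW+\mathrm{Tor}(W,\dot c).
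$$

This gives (6) for every Jacobi field. The condition $\dot W\in D^c$ holds by Step 2.

Conversely, suppose that $W$ solves (6) and, after translating time, that $\xi=\dot W(0)\in D^c$. Step 3 gives a Jacobi field $W_\xi$ along $c$ with $\dot W_\xi(0)=\xi$. Both fields solve (6), a linear second-order equation with leading term $\ddot W$, and they have the same initial data. Hence $W=W_\xi$. ∎

## Appendix. Agreement with the symplectic definitions

This standard verification [5] concerns a single system and involves no lifts. It also shows that the notions of Section 2 do not depend on the chart or on the choice of $\phi$.

Assume that $H$ is invertible and put $p=L_v$, so that $(dq^i,dp_i)$ is a coframe on $TQ$. With $S$ the vertical endomorphism, the objects used in [1] are

$$
\omega_L=dq^i\wedge dp_i,\qquad E_L=p_iv^i-L,\qquad
F^\circ=S^*\big((TD)^\circ\big)=\{\lambda A\,dq:\lambda\in\mathbb R^m\}.
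$$

There, a system is called regular if it satisfies two conditions:

- $\dim F^\circ=\dim(TD)^\circ$;
- no nonzero $Z\in TD$ has $i_Z\omega_L\in F^\circ$.

Its dynamics is the vector field $\Gamma$ on $D$ with $i_\Gamma\omega_L-dE_L\in F^\circ$.

The first condition says that $A$ has rank $m$. For $Z=a^i\partial_{q^i}+b^i\partial_{v^i}$ we have

$$
i_Z\omega_L=a^i\,dp_i-Z(p_i)\,dq^i,\qquad dE_L=v^i\,dp_i-L_{q^i}\,dq^i .
$$

Thus $i_Z\omega_L\in F^\circ$ if and only if $a=0$ and $b=H^{-1}A^{\mathsf T}\lambda^{\mathsf T}$ for some $\lambda$. Such a $Z$ vanishes exactly when $\lambda=0$. It is tangent to $D$ exactly when $Ab=C\lambda^{\mathsf T}=0$. So the second condition says that $C$ is invertible.

Likewise, $i_Z\omega_L-dE_L\in F^\circ$ if and only if $a=v$ and $Z(p)-L_q=\lambda A$ for some $\lambda$. For a vector field on $D$, this says that its integral curves are the velocity curves of solutions of (1).

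## References

1. A. Anahory Simoes, J. C. Marrero, D. Martín de Diego, *Jacobi fields in nonholonomic mechanics*, arXiv:2004.10457 (2020); J. Phys. A 55 (2022).
2. I. Bucataru, M. F. Dahl, *A complete lift for semisprays*, Int. J. Geom. Methods Mod. Phys. 7 (2010); arXiv:0809.1328.
3. B. Casciaro, M. Francaviglia, *A new variational characterization of Jacobi fields along geodesics*, Ann. Mat. Pura Appl. 172 (1997).
4. S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. II, Interscience, 1969.
5. M. de León, D. Martín de Diego, *On the geometry of non-holonomic Lagrangian systems*, J. Math. Phys. 37 (1996).
6. P. W. Michor, *The Jacobi flow*, Rend. Sem. Mat. Univ. Politec. Torino 54 (1996); arXiv:math/9611223.
7. H. N. Núñez-Yépez, A. L. Salas-Brito, *Jacobi equations using a variational principle*, Phys. Lett. A 275 (2000); arXiv:math-ph/0005005.
8. K. Yano, S. Ishihara, *Tangent and Cotangent Bundles*, Marcel Dekker, 1973.
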